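\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fo}{\mathfrak o}
\newcommand{\bP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Elliptic folding identities and vanishing integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the spectrum of the equal-coupling elliptic Ruijsenaars system
of type $B_n$, $C_n$, $F_4$ or $G_2$ is the part of the spectrum of type
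$A_{2n-1}$, $D_{n+1}$, $E_6$ or $D_4$ fixed by a diagram automorphism, to all
orders in the nome.  The proof rests on a characterization of the Bloch
multipliers of an arbitrary root system by their behavior at resonances.  In
the Calogero--Moser limit we obtain, for every real nome, an exact identity
between a twisted heat trace and the heat trace of the folded Hamiltonian.
In type $A$, we show that four integrals of elliptic Macdonald polynomials
vanish off the fixed part of the spectrum.  These lift vanishing integrals of
Rains and Vazirani whose elliptic analogues were left open by Rains.
\end{abstract}

\tableofcontents

\section{Introduction}

Rains and Vazirani \cite{vanish} proved several $(q,t)$-analogues of the fact
that an irreducible character integrates to zero over a symmetric subgroup
unless its highest weight is spherical.  Those in which the surviving
partitions have even parts or even multiplicities were lifted to the elliptic
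level by Rains \cite{littlewood}, largely as conjectures which he later
proved \cite{kernel}.  Lifting the others is posed in \cite{littlewood} as an
open problem.  A typical one states that for dominant $\lambda\in\Z^{2n}$,
\begin{equation}\label{eq:RV}
\int P_\lambda(\dots,t^{\pm1/2}x_i,\dots;q,t)
\prod_{1\le i\ne j\le n}\frac{(x_i/x_j;q)_\infty}{(t^2x_i/x_j;q)_\infty}
\prod_{1\le i\le n}\frac{dx_i}{2\pi\sqrt{-1}x_i}
\end{equation}
vanishes unless $\lambda$ is self-dual, that is, of the form
$(\mu_1,\dots,\mu_n,-\mu_n,\dots,-\mu_1)$.

The surviving weights carry a second integrable system.  Indeed, $\mu$ is a
dominant weight of $B_n$, and the Macdonald eigenvalue
$\sum_i q^{\lambda_i}t^{2n-i}$ is also the eigenvalue at $\mu$ of a Macdonald
operator of type $B_n$.  Our purpose is to lift both statements to the
elliptic Macdonald polynomials $\bP_\lambda$ of Langmann, Noumi and Shiraishi
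\cite{LNS}, the eigenfunctions of Ruijsenaars' operator \cite{Ruijsenaars}
\begin{equation}\label{eq:DA}
\sum_{1\le i\le 2n}\prod_{j\ne i}
\frac{\theta_p(tx_i/x_j)}{\theta_p(x_i/x_j)}\,T_{q,x_i}.
\end{equation}
The vanishing integrals are lifted in Theorem~\ref{thm:van}.  The statement
about eigenvalues, a triviality when $p=0$, is by far the deeper of the two
at the elliptic level, where the eigenvalues are power series in $p$ with no
known closed form.  We show that the eigenvalue of \eqref{eq:DA} at a
self-dual weight is nevertheless {\em exactly} the eigenvalue at $\mu$ of
\begin{equation}\label{eq:DB}
\sum_{1\le i\le n}\sum_{\epsilon=\pm1}
\frac{\theta_p(ty_i^\epsilon)}{\theta_p(y_i^\epsilon)}
\prod_{j\ne i}
\frac{\theta_p(ty_i^\epsilon y_j^{\pm1})}{\theta_p(y_i^\epsilon y_j^{\pm1})}
\,T_{q,y_i}^{\epsilon}.
\end{equation}

This is one case of our main result, Theorem~\ref{thm:fold}.  Every reduced
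irreducible root system with two root lengths is the system $R_\sigma$ of
orbit sums for a diagram automorphism $\sigma$ of a simply laced system $R$,
as in Jantzen's twining formula \cite{Jantzen,FSS}.  In all these cases, and
for all of the commuting Hamiltonians, the eigenvalues for $R$ at
$\sigma$-invariant weights are eigenvalues for $R_\sigma$.  In the
differential limit we can pass from power series to self-adjoint operators.
If $\cH_R$ is the elliptic Calogero--Moser Hamiltonian on the alcove, with
coupling $k>1$, then for all $-1<p<1$ and $u>0$,
\begin{equation}\label{eq:heat}
\Tr\bigl(\sigma\,e^{-u\cH_R}\bigr)=\Tr\bigl(e^{-u\cH_{R_\sigma}}\bigr)
\end{equation}
(Theorem~\ref{thm:heat}).  Thus, for instance, every eigenvalue of the
four-dimensional Schr\"odinger operator of type $F_4$ is an eigenvalue of the
six-dimensional one of type $E_6$.

For the {\em classical} Calogero--Moser systems folding is well known
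\cite{BST}, as one simply restricts the motion to the fixed locus of
$\sigma$.  That argument has no quantum counterpart, since the restriction of
an eigenfunction is not an eigenfunction.  A quantum statement is suggested
by the appearance of the eigenfunctions in superconformal indices \cite{GRR},
where twist lines pair $\sigma$-invariant weights with weights of $R_\sigma$
\cite{LPR}, but we know of no earlier proof for $p\ne0$.

Our approach avoids comparing eigenfunctions at all.  When $t=q^{-m}$, the
asymptotically free eigenfunction is a theta function, and so has a system of
Bloch multipliers.  Here we adapt Chalykh's method of quasi-invariants
\cite{Chalykh}; for earlier elliptic Bloch solutions see \cite{FV,CEO}.  The
coefficients of the multipliers have poles, of unbounded order, along the
resonant hyperplanes in the spectral variable.  In rank one such poles are
known to resum to branch cuts \cite{GMS}.  We show that a certain sum of two
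resonating multipliers is regular, and that this condition {\em determines}
the multipliers (Theorem~\ref{thm:unique}), somewhat as conformal blocks are
determined by their poles \cite{Zam}.  On the fixed locus of $\sigma$, up to
eight eigenfunctions for $R$ resonate at once.  Only two of them are fixed by
$\sigma$, however, so a twisted trace produces exactly the condition that
characterizes $R_\sigma$.

Some limitations should be mentioned.  We do not fold $A_{2n}$, which would
involve a nonreduced root system.  Our vanishing integrals concern
Ruijsenaars eigenfunctions rather than the biorthogonal functions used in
\cite{littlewood}, and we do not evaluate the nonzero values.  Finally, the
Grassmannian integral of \cite{vanish} is lifted only for blocks of equal
size; in general the obvious lift is false.

The paper is organized as follows.  Section~\ref{sec:eig} constructs the
eigenfunctions for all root systems and locates their poles.
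Section~\ref{sec:bloch} defines and characterizes the Bloch multipliers, and
Section~\ref{sec:fold} proves the folding identities.  We pass to the
differential limit in Section~\ref{sec:heat}, and give the vanishing
integrals in Section~\ref{sec:van}.

\medskip
{\bf Notation}.  We fix $0<q<1$.  The nome $p$ is a formal variable unless
otherwise stated.  The parameter $t$ is either a nonzero real power of $q$ or
an indeterminate; in the latter case we extend scalars to
$\Lambda:=\C[t^{\pm1/2},(1-t^b)^{-1}:b\ge1]$.  We write
\[
\theta_p(z)=\prod_{i\ge0}(1-p^iz)(1-p^{i+1}/z),\qquad
\Gamma_{p,q}(z)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz},
\]
so that $\Gamma_{p,q}(qz)=\theta_p(z)\Gamma_{p,q}(z)$.  Several arguments, or
an exponent $\pm1$, indicate a product.  We also set
\[
[u|z]:=u^{-1/2}\theta_p(uz)/\theta_p(z),\qquad\text{so that}\qquad
[u|pz]=u^{-1}[u|z],\quad [u|1/z]=[1/u|z].
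\]

Let $R$ be a reduced irreducible root system in a Euclidean space $V$, with
simple roots $\alpha_1,\alpha_2,\dots$, Weyl group $W$, reflections
$r_\alpha$, lattices $Q\subset P$ and $Q^\vee\subset P^\vee$, highest root
$\vartheta$ and Weyl vector $\rho$.  Put $g=(\rho,\vartheta^\vee)$, and let
$T_\mu x^\nu=q^{(\nu,\mu)}x^\nu$.  Throughout, $\omega$ is either a nonzero
dominant minuscule coweight or the quasi-minuscule coweight $\vartheta^\vee$.
With $A_\mu=\prod_{\alpha\in R,\,(\alpha,\mu)>0}[t|x^\alpha]$, the elliptic
Ruijsenaars operator $D_\omega=\sum_\mu a_\mu T_\mu$ is given in the two
cases by
\begin{align}
D_\omega&=\sum_{\mu\in W\omega}A_\mu T_\mu,\\
D_{\vartheta^\vee}&=\sum_{\gamma\in W\vartheta}A_{\gamma^\vee}
\bigl([t|qx^\gamma]\,T_{\gamma^\vee}
-[t^{g+1}|t^{-g}]\,[t^{-g}|qx^\gamma]\bigr).\label{eq:qmin}
\end{align}
These operators are $W$-invariant.  For $\beta\in P^\vee$, the substitution
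$\tau_\beta:x^\gamma\mapsto p^{(\gamma,\beta)}x^\gamma$ gives
\begin{equation}\label{eq:quasi}
\tau_\beta(a_\mu)=t^{-\sum_{\alpha>0}(\alpha,\beta)(\alpha,\mu)}a_\mu.
\end{equation}
(For $\mu=0$, note that the $2g-2$ roots with $(\alpha,\gamma^\vee)=1$ come
in pairs with sum $\gamma$.)

Call a $W$-invariant finite sum $L=\sum a_\mu T_\mu$ {\em admissible} if it
commutes with some $D_\omega$, the $\mu$ lie in one class of $P^\vee/Q^\vee$,
and the $a_\mu$ are polynomials over $\Lambda[[p]]$ in the
$[t^b|q^ax^\alpha]$, where $a,b\in\Z$ and $\alpha\in R$.  The higher
Hamiltonians were constructed by Cherednik \cite{Cherednik} and by Komori and
Hikami \cite{KH}; see \cite[\S\S3--6]{Komori}.  That construction gives, for
each fundamental coweight $\omega_j$, an admissible operator $L_j$ with
shifts in the convex hull of $W\omega_j$, in which $T_{\omega_j}$ has
coefficient $\prod_{\alpha>0}\prod_{0\le a<(\alpha,\omega_j)}[t|q^ax^\alpha]$.
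We need the $L_j$ only in Theorem~\ref{thm:fold}(b).

The spectral variable is $\xi\in V$, and we write $s^\mu=q^{(\xi,\mu)}$ and
$\chi_\omega=\sum_{\mu\in W\omega}s^\mu$.  Let $\C[P^\vee]$ be the span of
the $s^\mu$ with $\mu\in P^\vee$, and $K$ its field of fractions.  The
{\em walls} are the hyperplanes
\[
H_{\alpha,l}=\{\xi:(\xi,\alpha^\vee)=-l\},\qquad \alpha\in R,\ l\in\Z_{\ge0}.
\]
Let $\cA\subset K$ be the $\C$-algebra generated by the
$(1-q^js^{\alpha^\vee})^{-1}$ with $j\in\Z$, $\alpha\in R$, and put
$\cA_\nu=\sum_{\mu\in\nu+Q^\vee}s^\mu\cA$.  Elements of $\cA$ have finite
limits along every ray not parallel to a wall.  Since $1-q^js^{\alpha^\vee}$
is irreducible in $\C[Q^\vee]$, an element of $\cA_\nu$ with no pole along
any wall lies in $\C[P^\vee]$.  Finally, if the values of an element of
$\Lambda\otimes K$ at $t=q^{-m}$, $m=2,3,\dots$, all lie in a subspace $K'$
of $K$, then that element lies in $\Lambda\otimes K'$.  We refer to this as
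{\em interpolation}.

\section{Asymptotically free eigenfunctions}\label{sec:eig}

Set $\alpha_0=-\vartheta$, $z_0=px^\vartheta$, and $z_i=x^{-\alpha_i}$ for
$i\ge1$.  By a {\em monomial} we mean $M=p^nx^\gamma$ with $n\in\Z$ and
$\gamma\in Q$.  This is a Laurent monomial in the $z_i$, and its {\em height}
is its total degree.  Let $\cR=K[[z_0,z_1,\dots]]$, and write
$[x^\gamma]f\in K((p))$ for the coefficient of $x^\gamma$ in a series $f$.
The coefficients of an admissible operator $L$ expand in $\cR$, and we define
\[
\tilde L=\sum_\mu t^{-(\rho,\mu)}s^\mu a_\mu T_\mu .
\]
When $t=q^k$ and $\xi=\lambda+k\rho$, this is $x^{-\lambda}Lx^\lambda$.

For $\mu\in W\omega$, the coefficient $a_\mu$ of $D_\omega$ has constant term
$t^{(\rho,\mu)}$.  So $\tilde D_\omega$ maps $M=p^nx^\gamma$ into $M\cR$, and
the coefficient of $M$ in the image is $\chi_\omega(\xi+\gamma)$ plus a fixed
constant.  As in \cite{LNS}, there are therefore unique $\Phi\in\cR$ and
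$\eps_\omega\in K[[p]]$ with
\begin{equation}\label{eq:Phi}
\tilde D_\omega\Phi=\eps_\omega\Phi,\qquad [x^0]\Phi=1.
\end{equation}
Indeed, one solves by induction on the height.  The equation at $p^nx^\gamma$
gives a coefficient of $\eps_\omega$ if $\gamma=0$, and otherwise gives a
coefficient of $\Phi$ upon division by
$\chi_\omega(\xi+\gamma)-\chi_\omega(\xi)$.  In particular, for indeterminate
$t$ the coefficients lie in $\Lambda\otimes K$.

\begin{lem}\label{lem:sep}
Let $\alpha\in R$, $\gamma\in V$ and $l\in\mathbb R$.  Then
$\chi_\omega(\xi+\gamma)=\chi_\omega(\xi)$ identically on the hyperplane
$(\xi,\alpha^\vee)=-l$ if and only if $\gamma\in\{0,l\alpha\}$.
\end{lem}

\begin{proof}
On the hyperplane $\xi+l\alpha=r_\alpha\xi$, which gives one direction.
Conversely, write $\gamma=\gamma'+c\alpha$ with $\gamma'\perp\alpha$, and
$q=e^\hbar$.  Two elements of $W\omega$ have the same projection to
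$\alpha^\perp$ only if they are equal or exchanged by $r_\alpha$.  Linear
independence of exponentials thus gives
\[
q^{(\gamma',\mu)}\cosh\bigl(\hbar(c-l/2)(\alpha,\mu)\bigr)
=\cosh\bigl(\hbar l(\alpha,\mu)/2\bigr),\qquad\mu\in W\omega.
\]
The $\mu$ sum to $0$, so multiplying these equations shows that
$|c-l/2|=|l/2|$.  It then follows that $\gamma'=0$.
\end{proof}

We next examine $D_\omega$ near one face of the alcove.  Fix $i\ge0$, write
$\alpha=\alpha_i$ and $z=z_i$, and let $r_i$ be the substitution
$x^\nu\mapsto x^\nu z^{(\nu,\alpha^\vee)}$.  Give $z$ degree $0$ and the
other $z_j$ degree $1$; this grading is preserved by $r_i$.  For $t=q^k$, put
\[
D'=\sum_\mu a'_\mu T_\mu,\quad a'_\mu=t^{(\alpha/2-\rho,\mu)}a_\mu,
\qquad\text{so that}\qquad
D'(x^\xi z^{k/2}f)=x^\xi z^{k/2}\tilde D_\omega f.
\]
The coefficients of the homogeneous components $D'_d$ are rational in $z$ and
polynomial in the other $z_j$.  We may thus take $p>0$ and let $D'_d$ act on
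functions of $X\in V$, with $x^\nu=q^{(\nu,X)}$.  Then $z=q^y$ for an affine
function $y$, and $r_i$ is the reflection in $y=0$.  The following is a
version of the rank one lemmas of \cite[\S2]{Chalykh}.

\begin{lem}\label{lem:local}
Each $D'_d$ commutes with $r_i$ and preserves the space of $r_i$-invariant
real-analytic functions.  If $t=q^{-m}$ with $m\ge2$ an integer, it also
preserves the space of real-analytic $F$ such that $F=r_iF$ on the
hyperplanes $y=1,\dots,m$.
\end{lem}

\begin{proof}
We have $r_i(a'_\mu)=a'_{r_\alpha\mu}$.  For $i\ge1$ this holds because
$\rho-\alpha/2\perp\alpha$.  For $i=0$ it follows from \eqref{eq:quasi},
since $r_0=\tau_{\vartheta^\vee}r_\vartheta$ and
$\sum_{\gamma>0}(\gamma,\vartheta^\vee)\gamma=(g+1)\vartheta$.

If $\mu\ne0$ and $l=(\alpha,\mu)\ge0$, each component of $a'_\mu$ is a
polynomial times $\prod_{0\le j<l}(z-q^jt)/(z-q^j)$.  Here $l\le2$, with
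equality only for $\mu=\alpha^\vee$.  The components of $a'_0$ have at most
simple poles, at $z=1,q^{\pm1}$.  By \eqref{eq:qmin},
$a'_0+a'_{\alpha^\vee}$ has no pole at $z=q$.  (For $i=0$ we have
$qx^\alpha=pq/z$ and $a'_{\alpha^\vee}=t^{g+1}a_{\alpha^\vee}$, so both polar
terms acquire the same factor $t^g$.)

Let $F$ be invariant.  On $y=1$ we have $T_{\alpha^\vee}F=r_iF=F$, so $D'_dF$
has no pole there, nor by symmetry on $y=-1$.  Being invariant, it cannot
have a simple pole on $y=0$.  This proves the first claim.

The functions in the second claim are the $F_1+\delta F_2$ with $F_1,F_2$
invariant and $\delta=\prod_{|j|\le m}(y-j)$.  Conjugation by $\delta$
multiplies the coefficients with $l=1$ and $l=2$ by
\[
\frac{y-m-1}{y+m}\qquad\text{and}\qquad
\frac{(y-m-1)(y-m-2)}{(y+m)(y+m-1)}.
\]
The new poles are cancelled by the zeros at $z=t$ and $z=qt$, and the second
factor equals $1$ at $y=1$.  So the previous paragraph applies to
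$\delta^{-1}D'_d\delta$ as well.
\end{proof}

Now take $t=q^{-m}$ with $m\ge2$, and put $v=s^{\alpha^\vee}$.  Let $\cQ$ be
the space of Laurent polynomials $f$ over $K$ for which $F=x^\xi z^{-m/2}f$
satisfies the last condition of the lemma.  It is preserved by the components
of $\tilde D_\omega$.  The conditions decouple over the strings $Mz^\Z$.  For
$f=M\phi(z)$ with $M=p^nx^\gamma$, they read
\begin{equation}\label{eq:qi}
\phi(q^j)=(wq^m)^j\phi(q^{-j}),\quad 1\le j\le m,\qquad
w=vq^{(\gamma,\alpha^\vee)}.
\end{equation}
No nonzero polynomial of degree less than $m$ satisfies \eqref{eq:qi}, since
the leading coefficient in $w$ of the relevant determinant is a Vandermonde
determinant.  Hence there is a unique solution $\psi(z;w)$ of degree $m$ with
constant term $1$, and the $\psi_M:=M\psi(z;vq^{(\gamma,\alpha^\vee)})$ form
a basis of $\cQ$.

To compute $\psi$, apply the lemma to the minuscule operator of type $A_1$ at
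$p=0$.  This operator does not enlarge the range of exponents, so $\psi$ is
an eigenfunction:
\[
w(1-z/t)\psi(z/q)+(1-tz)\psi(qz)=(w+1)(1-z)\psi(z).
\]
Therefore
\[
\psi(z;w)=\sum_{0\le n\le m}(qz/t)^n\prod_{1\le j\le n}
\frac{(1-tq^{j-1})(1-tq^{j-1}/w)}{(1-q^j)(1-q^j/w)},
\]
and the coefficient of $z^m$ is
\begin{equation}\label{eq:c}
c(w):=\prod_{1\le j\le m}\frac{1-q^jw}{w-q^j}=\frac1{c(1/w)}.
\end{equation}
In particular $\psi_M$ has coefficients in $\cA$.  Extend $r_i$ to $K$ by
$s^\mu\mapsto s^{r_\alpha\mu}$, and define $r_i\cdot f=z^mr_i(f)$.  This
commutes with the components of $\tilde D_\omega$.  Uniqueness in
\eqref{eq:qi} gives $z^m\psi(1/z;w)=c(w)\psi(z;1/w)$, or equivalently
\begin{equation}\label{eq:rpsi}
r_i\cdot\psi_M=c\bigl(q^{(\gamma,\alpha^\vee)}/v\bigr)\psi_{r_iM}.
\end{equation}

\begin{prop}\label{prop:refl}
For $t=q^{-m}$ and each $i\ge0$, the homogeneous components of $\Phi$ lie in
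$\cQ$, and $r_i\cdot\Phi=b_i\Phi$ for a series $b_i\in K[[p]]$ with constant
term $c(s^{-\alpha_i^\vee})$.
\end{prop}

\begin{proof}
Let $S$ be the monoid of monomials $M$ such that both $M$ and $r_iM$ lie in
$\cR$.  It contains $p$, and has finitely many elements of each degree.  A
component of $\tilde D_\omega$ sends $\psi_M$ into $\cQ\cap M\cR$, and thus
to a combination of the $\psi_{MM'}$ with $M'\in\cR$.  Applying
\eqref{eq:rpsi} shows that $r_iM'\in\cR$ as well, so $M'\in S$.  Hence
$\tilde D_\omega$ acts triangularly on $\prod_{M\in S}K\psi_M$, and the
induction defining $\Phi$ can be carried out in this space.  By uniqueness
the result is $\Phi$, up to a unit of $K[[p]]$.  On this space $r_i\cdot{}$
is defined and commutes with $\tilde D_\omega$.  So $r_i\cdot\Phi$ is an
eigenfunction in $\cR$ with constant term $c(1/v)$, and uniqueness applies
again.
\end{proof}

Much as in the proof of the Weyl--Kac character formula, these symmetries
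already determine $\Phi$.

\begin{thm}\label{thm:poles}
The series $\Phi$ is independent of $\omega$, and its coefficients lie in
$\Lambda\otimes\cA$.  Every admissible $L$ satisfies
$\tilde L\Phi=\eps_L\Phi$, where $\eps_L$ is $W$-invariant and has
coefficients in $\Lambda\otimes\sum_\mu s^\mu\cA$, the sum being over the
shifts of $L$.
\end{thm}

\begin{proof}
By interpolation we may take $t=q^{-m}$.  For a given $i$, write
$\Phi=\sum c_M\psi_M$ and $b_i=\sum b_{i,n}p^n$.  Then $c_M$ is the
coefficient of $M$ in $\Phi$ plus an $\cA$-linear combination of coefficients
of smaller height.  Proposition~\ref{prop:refl} and \eqref{eq:rpsi} give
\begin{equation}\label{eq:rec}
\kappa_M\,r_i(c_{r_iM})=\sum_{n\ge0}b_{i,n}c_{M/p^n},
\end{equation}
where $\kappa_M$ and $b_{i,0}$ are explicit units of $\cA$.  The cases
$M=p^j$, $j\le n$, express $b_{i,n}$ as a polynomial over $\cA$ in the
$c_{p^j}$ and $r_i(c_{p^j})$.

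Now let $M=p^nx^\gamma$ with $\gamma\ne0$.  A positive combination of
$\alpha_0^\vee,\alpha_1^\vee,\dots$ vanishes, so we can choose $i$ with
$(\gamma,\alpha_i^\vee)<0$.  Then $r_iM$ has smaller height than $M$, and so
does every $p^j$ with $c_{M/p^j}\ne0$.  Thus \eqref{eq:rec} expresses the
coefficient of $M$ as a polynomial over $\cA$ in coefficients of smaller
height and their images under $r_i$.  The formula does not involve $\omega$,
so the first sentence follows by induction.

If $L$ commutes with $D_\omega$, uniqueness in \eqref{eq:Phi} gives
$\tilde L\Phi=\eps_L\Phi$ with $\eps_L=[x^0]\tilde L\Phi$.  For $i\ge1$, this
is in each degree an identity of rational functions, and $r_i\cdot{}$
commutes with the components of $\tilde L$ since $L$ is $W$-invariant.  Hence
$r_i(\eps_L)=\eps_L$.
\end{proof}

If $t=q^k$ with $k$ irrational and $\lambda$ is a dominant weight, then
$\lambda+k\rho$ lies on no wall.  We may thus define the {\em elliptic
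Macdonald polynomial}
\[
\bP_\lambda:=x^\lambda\Phi|_{\xi=\lambda+k\rho}.
\]

\begin{cor}\label{cor:poly}
We have $\bP_\lambda\in\C[P]^W[[p]]$, and
$L\bP_\lambda=\eps_L(\lambda+k\rho)\bP_\lambda$ for all admissible $L$.
\end{cor}

\begin{proof}
Only the first claim needs proof.  Fix $i\ge1$, and let $\nu$ be a generic
point of the hyperplane $(\nu-\lambda,\alpha_i^\vee)=0$.  By
Lemma~\ref{lem:sep}, none of the divisions in the construction of $\Phi$ is
singular at $\xi=\nu+k\rho$.  By Lemma~\ref{lem:local}, the construction can
be carried out among the $r_i$-invariant elements of
$x^\nu\C[[z_0,z_1,\dots]]$, in the basis of orbit sums.  So
$x^\nu\Phi(\nu+k\rho)$ is $r_i$-invariant, and we may let $\nu\to\lambda$.
The coefficient of $p^n$ in $\bP_\lambda$ thus has $W$-invariant support
bounded above by $\lambda+n\vartheta$, and such a set is finite.
\end{proof}

\begin{rem}
At $p=0$ these are the polynomials of \cite{Macdonald}, and in type $A$ they
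are the series of \cite{LNS}.  Their coefficients and eigenvalues are
rational in fractional powers of $q$ and $t$, so identities proved for our
real parameters hold for generic complex ones.
\end{rem}

\section{Bloch multipliers}\label{sec:bloch}

In this section $t=q^{-m}$ with $m\ge2$.  The extended affine Weyl group,
generated by $W$ and the $\tau_\beta$, acts on monomials, and acts on $K$
through $W$.  For $w$ in this group, let $I(w)$ be the finite set of
monomials $p^nx^\alpha\in\cR$, $\alpha\in R$, whose image under $w^{-1}$ is
not in $\cR$.  The usual cocycle property of inversion sets shows that
\[
w\cdot f=\Bigl(\prod_{M\in I(w)}M\Bigr)^m w(f)
\]
is an action on $\prod_{\gamma\in Q}K((p))x^\gamma$.  It extends the action
of the $r_i$ defined above.

The group is generated by the $r_i$ and by elements $\pi$ which permute the
$z_i$.  By \eqref{eq:quasi} and a comparison of constant terms, each $\pi$
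commutes with $\tilde D_\omega$, and so fixes $\Phi$.  Hence
$w\cdot\Phi=b_w\Phi$ for every $w$, where $b_{ww'}=b_w\,w(b_{w'})$.  Each
$b_w$ is a unit of $\cA[[p]]$ with constant term
$\prod_{p^nx^\alpha\in I(w)}c(s^{\alpha^\vee})$, since this product is also a
cocycle and is correct on the generators.  The {\em Bloch multipliers} are
the series $B_\beta:=b_{\tau_\beta}$.  They give a homomorphism
$B:P^\vee\to\cA[[p]]^\times$ such that
\begin{itemize}
\item[(B1)] $w(B_\beta)=B_{w\beta}$ for $w\in W$;
\item[(B2)] $B_\beta$ has constant term
$B^0_\beta:=\prod_{\alpha>0}c(s^{\alpha^\vee})^{(\alpha,\beta)}$.
\end{itemize}
We will see in Proposition~\ref{prop:trace} that they also satisfy
\begin{itemize}
\item[(B3)] for every $\beta$ and every wall $H_{\alpha,l}$, the coefficients
of
\[
\sum_{\gamma\in\{0,l\alpha\}}p^{(\gamma,\beta)}B_\beta(\xi+\gamma)
\]
have no pole along $H_{\alpha,l}$.  (For $l=0$ the sum has one term.)
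\end{itemize}

Our aim is to show that these conditions characterize $B$.  So let $B$ now be
any homomorphism satisfying them.  Fix a wall $H_{\alpha,l}$, and let
$\fo\subset K$ be the discrete valuation ring of functions with no pole along
it.  Suppose that $l\ge1$.  By \eqref{eq:c}, $B^0_\beta$ has valuation
$(\alpha,\beta)$ if $l\le m$, and is a unit if $l>m$.  If $\xi'$ is the
reflection of $\xi$ in the wall, then $\xi+l\alpha=r_\alpha\xi'$, so that
\begin{equation}\label{eq:conj}
B_\beta(\xi+l\alpha)=B_{r_\alpha\beta}(\xi').
\end{equation}
We work in the product ring $K[[p]]^2$, with $\tr(Y_1,Y_2)=Y_1+Y_2$.  Choose
$\beta_0\in P^\vee$ with $(\alpha,\beta_0)=1$, and put
\[
u=(u_1,u_2)=\bigl(B_{\beta_0}(\xi),\,p^lB_{\beta_0}(\xi+l\alpha)\bigr).
\]
By (B3), $\tr u$ and $\tr u^2$ lie in $\fo[[p]]$.  Hence $u_1u_2=p^lN$ with
$N\in\fo[[p]]$, and \eqref{eq:conj} shows that $N$ is a unit.

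\begin{lem}\label{lem:normal}
If $Y\in K[[p]]^2$, and $\tr Y$, $\tr(Yu)$ and $\tr Y^2$ lie in $\fo[[p]]$,
then $Y=a+bu$ with $a,b\in\fo[[p]]$.
\end{lem}

\begin{proof}
The ring $\fo[[p]]$ is regular local, and hence factorial.  Put $y=\tr u$ and
$d=(u_1-u_2)^2=y^2-4p^lN$.  We claim that $d$ is squarefree.  If $l>m$, it is
a unit.  If $l\le m$, then $y$ and $p$ generate the maximal ideal, so the
completion is a ring of power series in $y$ and $p$ over a field of
characteristic $0$.  There $\partial d/\partial p$ is a unit times $p^{l-1}$,
while $p\nmid d$, and the claim follows.

Now let $b=(Y_1-Y_2)/(u_1-u_2)$.  Both
\[
bd=2\tr(Yu)-\tr Y\tr u\qquad\text{and}\qquad b^2d=2\tr Y^2-(\tr Y)^2
\]
lie in $\fo[[p]]$.  So $d$ divides $(bd)^2$, and therefore divides $bd$.
Thus $b\in\fo[[p]]$, and we take $a=(\tr Y-by)/2$.
\end{proof}

\begin{thm}\label{thm:unique}
At most one homomorphism $B:P^\vee\to\cA[[p]]^\times$ satisfies
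{\rm(B1)--(B3)}.
\end{thm}

\begin{proof}
Suppose that $B$ and $B'$ both do, and that they agree modulo $p^n$, where
$n\ge1$.  Write $B'_\beta=B_\beta(1+p^nf_\beta+\cdots)$.  Then
$f_\beta\in\cA$ is additive in $\beta$, and $w(f_\beta)=f_{w\beta}$.  It
suffices to show that $f_\beta\in\fo$ for every wall.  Indeed, $f_\beta$ is
then a Laurent polynomial bounded along generic rays, hence a constant, and a
$W$-invariant homomorphism $P^\vee\to\C$ is zero.

For $l=0$ the claim is immediate from (B3), as $c(1)=1$.  Let $l\ge1$.  The
coefficient of $p^n$ in $\tr u'-\tr u$ gives
\begin{equation}\label{eq:step1}
B^0_{\beta_0}f_{\beta_0}\in\fo .
\end{equation}
The possible choices of $\beta_0$ generate $P^\vee$.  This settles the case
$l>m$, and shows for $l\le m$ that every $f_\beta$ has at most a simple pole.
Note that $\xi\mapsto\xi'$ changes the sign of the polar part of such a
function.

By \eqref{eq:conj}, the coefficient of $p^n$ in $N'/N$ is
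$f_{\beta_0}(\xi)+f_{r_\alpha\beta_0}(\xi')$.  Since this lies in $\fo$, so
does $f_{\beta_0}-f_{r_\alpha\beta_0}=f_{\alpha^\vee}$.

It remains to treat $\beta\perp\alpha$.  By (B3), Lemma~\ref{lem:normal}
applies to $(B_\beta(\xi),B_\beta(\xi'))$.  Thus
\[
B_\beta(\xi)-B_\beta(\xi')=b\,(u_1-u_2),\qquad b\in\fo[[p]],
\]
and similarly for $B'$, with $b'\equiv b$ modulo $p^n$.  Subtract these
equations and take the coefficient of $p^n$.  By \eqref{eq:step1}, the
right-hand side gives an element of $\fo$.  The left-hand side gives
$(B^0_\beta f_\beta)(\xi)-(B^0_\beta f_\beta)(\xi')$, whose polar part is
twice that of $B^0_\beta f_\beta$.  As $B^0_\beta$ is a unit,
$f_\beta\in\fo$.
\end{proof}

The multipliers in turn control the eigenvalues.  Let $\cO_\nu$ be the set of
$W$-invariant $e\in\cA_\nu[[p]]$ such that $e\in\fo[[p]]$ for each wall with
$l=0$, and
\[
\bigl(e(\xi),e(\xi+l\alpha)\bigr)\in\fo[[p]]+\fo[[p]]u
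\]
for each wall with $l\ge1$.  This is a $\C[[p]]$-module, and
$\cO_\nu\cO_{\nu'}\subset\cO_{\nu+\nu'}$ because $u^2=(\tr u)u-p^lN$.

\begin{lem}\label{lem:lead}
If $e\in\cO_\nu$ vanishes modulo $p^n$, then its coefficient of $p^n$ lies in
$\C[P^\vee]^W$.
\end{lem}

\begin{proof}
For a wall with $l\ge1$, write the above pair as $a+bu$.  Since $u_1-u_2$ is
a unit of $K[[p]]$, $p^n$ divides $b$, and hence also $a$.  As
$B^0_{\beta_0}\in\fo$, the coefficient lies in $\fo$.  It thus has no pole
along any wall.
\end{proof}

\section{Folding identities}\label{sec:fold}

Let $R$ be simply laced, and let $\sigma$ and $\omega$ be given by a row of
the following table, in which $n\ge2$ and $D_3=A_3$.
\[
\begin{array}{c|c|c|c|c}
R&\text{order of }\sigma&\omega&R_\sigma&\bar\omega\\\hline
A_{2n-1}&2&\text{vector}&B_n&\text{minuscule}\\
D_{n+1}&2&\text{half-spin}&C_n&\text{minuscule}\\
E_6&2&\text{minuscule}&F_4&\text{quasi-minuscule}\\
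D_4&3&\text{minuscule}&G_2&\text{quasi-minuscule}
\end{array}
\]
A bar denotes orthogonal projection to $V^\sigma$.  The roots in a
$\sigma$-orbit are mutually orthogonal, and $R_\sigma\subset V^\sigma$ is the
set of orbit sums.  The coroot of the sum of the orbit of $\alpha$ is
$\overline{\alpha^\vee}$.  The root, weight and coweight lattices of
$R_\sigma$ are $Q^\sigma$, $P^\sigma$ and $\overline{P^\vee}$.  Its Weyl
group is the centralizer of $\sigma$ in $W$, and its Weyl vector is $\rho$.
Restriction to $V^\sigma$ maps the ring $\cA$ of $R$ to that of $R_\sigma$.
In the four rows, it sends $\chi_\omega$ to $\chi_{\bar\omega}$ plus $0$,
$0$, $3$ and $2$ respectively.

In the next statement we also allow $\sigma=1$, with $R=R_\sigma$ and
$\omega$ arbitrary.

\begin{prop}\label{prop:trace}
Let $t=q^{-m}$, let $L$ be admissible for $R$, and let $\beta\in P^\vee$ and
$j\ge0$.  For each wall $H_{\alpha,l}\subset V^\sigma$ of $R_\sigma$, the
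restriction to $V^\sigma$ of
\[
\sum_{\gamma\in\{0,l\alpha\}}
p^{(\gamma,\beta)}B_\beta(\xi+\gamma)\,\eps_L(\xi+\gamma)^j
\]
has no pole along $H_{\alpha,l}$.
\end{prop}

\begin{proof}
Let $D$ and $\chi$ be the sums of the $D_{\omega'}$ and $\chi_{\omega'}$ over
the $\sigma$-orbit of $\omega$.  Take a generic point $\xi_0$ of the wall,
and let
\[
C=\{\gamma\in Q:\chi(\xi_0+\gamma)=\chi(\xi_0)\}.
\]
This set is $\sigma$-stable, and is finite because $\chi\to\infty$ at
infinity.  By Lemma~\ref{lem:sep} for $R_\sigma$, its $\sigma$-fixed elements
are $0$ and $l\alpha$.

The series $\Phi^\gamma=x^\gamma\Phi(\xi+\gamma)$ is an eigenvector of
$\tilde D$, $\tilde L$ and $\tau_\beta\cdot{}$.  The last two eigenvalues are
$\eps_L(\xi+\gamma)$ and $p^{(\gamma,\beta)}B_\beta(\xi+\gamma)$.  Consider
the matrix $U_{\gamma'\gamma}=[x^{\gamma'}]\Phi^\gamma$ indexed by $C$.  Each
$U_{\gamma'\gamma}x^{\gamma'-\gamma}$ lies in $\cR$ and has constant term
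$\delta_{\gamma'\gamma}$.  So $U$ is invertible over $\cA[[p]]$, and its
inverse has the same property.  The span of the $\Phi^\gamma$, $\gamma\in C$,
thus has a basis $v_\gamma\in x^\gamma\cR$ with
$[x^{\gamma'}]v_\gamma=\delta_{\gamma'\gamma}$ for $\gamma'\in C$.

We claim that the coefficients of the $v_\gamma$ are regular at $\xi_0$.  We
have
\[
\tilde Dv_\gamma=\sum_{\gamma'\in C}
\bigl([x^{\gamma'}]\tilde Dv_\gamma\bigr)\,v_{\gamma'}.
\]
Compare coefficients of a monomial $M=p^nx^\nu$ with $\nu\notin C$, and
induct on the height of $M/x^\gamma$, for all $\gamma$ at once.  The
coefficient of $M$ in $v_\gamma$ occurs multiplied by
$\chi(\xi+\nu)-\chi(\xi+\gamma)$, which is nonzero at $\xi_0$.  All other
terms involve only coefficients of smaller relative height.  This proves the
claim.

The matrices of $\tilde L$ and $\tau_\beta\cdot{}$ in the basis $v_\gamma$
are found by extracting the coefficients of the $x^{\gamma'}$, so they too
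are regular at $\xi_0$.  Hence so is $UYU^{-1}$, where $Y$ is diagonal with
entries $p^{(\gamma,\beta)}B_\beta(\xi+\gamma)\eps_L(\xi+\gamma)^j$.

Finally, $\Phi$ is independent of $\omega$, and so is invariant under the
simultaneous action of $\sigma$ on $x$ and $\xi$.  On $V^\sigma$, the matrix
$U$ therefore commutes with the permutation matrix of $\sigma$ on $C$.  The
sum in question is thus $\tr(\sigma Y)=\tr(\sigma UYU^{-1})$, which is
regular at $\xi_0$.
\end{proof}

In particular, the Bloch multipliers of every root system satisfy (B3).  We
now indicate the root system by a superscript.

\begin{cor}\label{cor:foldB}
For $t=q^{-m}$ and $\beta\in P^\vee$, we have
$B^R_\beta|_{V^\sigma}=B^{R_\sigma}_{\bar\beta}$.
\end{cor}

\begin{proof}
Since $\sigma$ permutes a basis of $P^\vee$, the kernel of
$\beta\mapsto\bar\beta$ is $(1-\sigma)P^\vee$.  As
$B^R_{\sigma\beta}=B^R_\beta$ on $V^\sigma$, the left-hand side depends only
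on $\bar\beta$.  It clearly satisfies (B1) for $R_\sigma$.  Condition (B2)
follows by grouping the positive roots into orbits, and (B3) is the case
$j=0$ of the proposition.  Now apply Theorem~\ref{thm:unique}.
\end{proof}

\begin{thm}\label{thm:fold}
Let $R$, $\sigma$ and $\omega$ be as in the table, with $t$ an indeterminate.
\begin{itemize}
\item[(a)] For $\xi\in V^\sigma$,
\[
\eps^R_\omega(\xi)=\eps^{R_\sigma}_{\bar\omega}(\xi)+\kappa,
\]
where $\kappa\in\Lambda[[p]]$ is independent of $\xi$, and $\kappa=0$ if
$R_\sigma$ is $B_n$ or $C_n$.
\item[(b)] For every admissible operator $L$ of $R$, there is a power series
$F$ in $p$, with coefficients polynomials over $\Lambda$, such that
$\eps^R_L=F(\eps^{R_\sigma}_{L_1},\eps^{R_\sigma}_{L_2},\dots)$ on
$V^\sigma$.
\end{itemize}
In particular, for every $\sigma$-invariant dominant weight $\lambda$, the
eigenvalues of $D_\omega$ and $L$ on $\bP^R_\lambda$ are those of
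$D_{\bar\omega}+\kappa$ and $F(L_1,L_2,\dots)$ on $\bP^{R_\sigma}_\lambda$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:trace}, Corollary~\ref{cor:foldB} and
Lemma~\ref{lem:normal}, for each $t=q^{-m}$ both $\eps^R_L|_{V^\sigma}$ and
the eigenvalues for $R_\sigma$ lie in the modules $\cO_\nu$ of $R_\sigma$.
So does any polynomial $e$ in them, over $\Lambda[[p]]$, whose terms have the
same class $\nu$.  By Lemma~\ref{lem:lead} and interpolation, the lowest
nonzero coefficient of such an $e$ is a Weyl-invariant Laurent polynomial
over $\Lambda$.

The constant term of $\eps_{L_j}$ is the orbit sum of $\omega_j$ plus lower
orbit sums, so these constant terms generate the invariants.  We can thus
cancel the coefficients of $\eps^R_L|_{V^\sigma}$ one order at a time, which
proves (b).

For (a), note that a Laurent polynomial in $\sum_{\mu\in S}s^\mu\cA$ has its
exponents in the convex hull of $S$, as one sees from its growth along
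generic rays.  Here $S$ is the orbit of $\bar\omega$, together with $0$ in
the quasi-minuscule case.  The invariant to be cancelled at each order is
therefore a multiple of $\chi_{\bar\omega}$, plus a constant in the
quasi-minuscule case.  We obtain
$\eps^R_\omega=\kappa'\eps^{R_\sigma}_{\bar\omega}+\kappa$ with
$\kappa,\kappa'\in\Lambda[[p]]$, and $\kappa=0$ in the minuscule case.

To find $\kappa'$, let $\xi\to\infty$ in the direction $-\rho$.  For either
root system, $\Phi$ and $s^{-\omega}\eps_\omega$ have limits $\Phi_\infty$
and $e_\infty$, and \eqref{eq:Phi} becomes
\[
t^{-(\rho,\omega)}a_\omega\,T_\omega\Phi_\infty=e_\infty\Phi_\infty .
\]
Take logarithms and apply $[x^0]$.  Since $t^{-(\rho,\omega)}a_\omega$ is a
product of factors $(1-cp^nx^\alpha)^{\pm1}$, we find $\log e_\infty=0$.
Hence $\kappa'=1$.  The last assertion follows from
Corollary~\ref{cor:poly}.
\end{proof}

\begin{rem}
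The operators \eqref{eq:DA} and \eqref{eq:DB} are $t^{n-1/2}D_\omega$ and
$t^{n-1/2}D_{\bar\omega}$ for the first row of the table, with
$y_i=x_i/x_{2n+1-i}$.  The type $A$ eigenvalues converge for small $p$ when
$t,\dots,t^{2n-1}\notin q^\Z$ \cite[\S2.2]{LNS}.  The same therefore holds
for the eigenvalues of \eqref{eq:DB}.
\end{rem}

\section{Twisted heat traces}\label{sec:heat}

We now let $q\to1$.  Write $\partial_\mu x^\nu=(\nu,\mu)x^\nu$, and let
$\partial^2$ be the operator $x^\nu\mapsto|\nu|^2x^\nu$.  Put
\[
\cH_R=\partial^2+k(k-1)\sum_{\alpha>0}|\alpha|^2\,\wp(x^\alpha),\qquad
\wp(z):=\Bigl(z\frac{d}{dz}\Bigr)^2\log\theta_p(z)
=-\sum_{n\in\Z}\frac{p^nz}{(1-p^nz)^2}.
\]
If $x^\nu=e^{\sqrt{-1}(\nu,X)}$, then $\partial^2$ is the positive Laplacian,
and $\wp$ is the Weierstrass function up to an additive constant.  For $k>1$
and $-1<p<1$, we take the Friedrichs extension of $\cH_R$ on the alcove
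$\{X:0<(\alpha,X)<2\pi\text{ for all }\alpha>0\}$.  The space $V^\sigma$
carries the metric induced from $V$.

\begin{thm}\label{thm:heat}
Let $R$ and $\sigma$ be as in the table, and let $k>1$, $-1<p<1$ and $u>0$.
Then \eqref{eq:heat} holds.  In particular, the spectrum of $\cH_{R_\sigma}$
is contained, with multiplicities, in that of $\cH_R$.
\end{thm}

\begin{proof}
The potential is $k(k-1)$ times a function bounded below.  By the min-max
principle, the eigenvalues on each eigenspace of $\sigma$ are continuous in
$k>1$, and are bounded below by the Dirichlet eigenvalues minus a constant.
Both traces are thus continuous in $k$, and we may assume $k$ irrational.

{\em The limit of the operators.}  Put $q=e^\hbar$, $t=q^k$,
$\Pi=x^\rho\prod_{\alpha>0}\theta_p(x^{-\alpha})$ and
$Z_\mu=\partial_\mu\log\Pi$.  For minuscule $\mu$, the first three terms of
$A_\mu T_\mu$ are
\[
1+\hbar(\partial_\mu+kZ_\mu)+\frac{\hbar^2}2\Bigl((\partial_\mu+kZ_\mu)^2
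+k(k-1)\sum_{\alpha>0}(\alpha,\mu)^2\wp(x^\alpha)\Bigr).
\]
Define $c_\omega$ by $\sum_{\mu\in W\omega}(\xi,\mu)^2=2c_\omega|\xi|^2$.
Summing over $\mu$ gives
\begin{equation}\label{eq:limit}
D_\omega=C_\omega+c_\omega\hbar^2\,\Pi^{-k}\cH_R\Pi^k+O(\hbar^3),
\end{equation}
with $C_\omega$ a scalar.  In the quasi-minuscule case the same computation
gives \eqref{eq:limit} with $C_\omega=C_0+C_1\hbar+C_2\hbar^2$.  Here the
$C_j$ are a priori functions of $x$, invariant under the $\tau_\beta$ by
\eqref{eq:quasi}, with poles only where some $x^\alpha\in p^\Z$.  But the
$p$-coefficients of $D_\omega1$ are Laurent polynomials, by
Lemma~\ref{lem:local} and $W$-invariance.  So are those of
$\Pi^{-k}\cH_R\Pi^k1$, which is $W$-invariant and has no double poles.  Hence
the $C_j$ have no poles, and are constant by Liouville's theorem.

{\em The limit of the eigenfunctions.}  Take $q$ transcendental in
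Theorem~\ref{thm:poles}.  It shows that the denominator of any coefficient of
$\Phi$, as a rational function of all the parameters, is a product of factors
$1-q^js^{\alpha^\vee}$ and of a factor independent of $\xi$.  So if $\xi_0$
is on no wall, the only possible pole near $(\hbar,\xi)=(0,\xi_0)$ is along
$\hbar=0$.  There is no such pole, since we may construct $\Phi$ from the
operator $(D_\omega-C_\omega)/c_\omega\hbar^2$, and the divisors then tend to
$|\xi+\gamma|^2-|\xi|^2\not\equiv0$.  Thus $\Phi$ and
$(\eps_\omega-C_\omega)/c_\omega\hbar^2$ have limits off the walls.  Call the
second limit $E^R(\xi)$.  Then $\bP_\lambda$ tends to some
$J_\lambda\in\C[P]^W[[p]]$, with
\[
\cH_R\,\Pi^kJ_\lambda=E^R(\lambda+k\rho)\,\Pi^kJ_\lambda,\qquad
\sigma J_\lambda=J_{\sigma\lambda}.
\]

Since $c_\omega=c_{\bar\omega}$, Theorem~\ref{thm:fold} shows that
$E^R-E^{R_\sigma}$ is independent of $\xi\in V^\sigma$.  We claim that it is
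zero.  Write $\cH_R=\partial^2+G$.  For generic $\xi\in V^\sigma$, $E^R$ is
the eigenvalue on a series $x^\xi\phi$ with $\phi\in\C[[z_0,z_1,\dots]]$ and
$[x^0]\phi=1$, so $E^R-|\xi|^2=[x^0](G\phi)$.  Let $\xi\to\infty$ along a
generic ray of $V^\sigma$.  Each divisor $|\xi+\gamma|^2-|\xi|^2$ with
$\gamma\ne0$ either tends to infinity or is a nonzero constant.  The former
holds whenever $\gamma$ is a multiple of a root, and only nonzero multiples
of roots occur in $G$.  By induction on the height, $\phi\to1$ and
$E^R-|\xi|^2\to0$.  The same argument applies to $R_\sigma$, so
\begin{equation}\label{eq:E}
E^R(\lambda+k\rho)=E^{R_\sigma}(\lambda+k\rho)
\qquad\text{whenever }\sigma\lambda=\lambda.
\end{equation}

{\em Real nomes.}  Here we use analytic perturbation theory, as in \cite{KT}.
At $p=0$ the $J_\lambda$ form a basis of $\C[P]^W$.  The $\Pi^kJ_\lambda$ are
then a complete system of eigenfunctions in the domain of $\cH_R$, with
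eigenvalues $|\lambda+k\rho|^2$.  For $|p|<1$, the operator differs from its
value at $p=0$ by a bounded potential, analytic in $p$.  So on each
eigenspace of $\sigma$ we have a self-adjoint holomorphic family of type (A)
with compact resolvent.  By Rellich's theorem \cite[Thm.~VII.3.9]{Kato}, its
eigenvalues, with multiplicity, are given by real-analytic functions on
$(-1,1)$.

The formal eigenvectors $\Pi^kJ_\lambda$ with a given value of
$|\lambda+k\rho|^2$ are fixed by the Taylor series of the corresponding Riesz
projection.  They form a basis of its range, since they do so at $p=0$.
Comparing characteristic polynomials, we see that the $E^R(\lambda+k\rho)$
are the Taylor series of the analytic eigenvalues.  A weight fixed by
$\sigma$ contributes one eigenvalue to the $\sigma$-invariant subspace.  Any
other orbit contributes the same eigenvalue once to each eigenspace of
$\sigma$, and so drops out of the twisted trace.  Finally \eqref{eq:E} holds
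on all of $(-1,1)$ by analytic continuation, which gives \eqref{eq:heat}.
\end{proof}

\section{Vanishing integrals}\label{sec:van}

We return to type $A_{N-1}$, and write $\bP_\lambda=x^\lambda\Phi$ for
dominant $\lambda\in\Z^N$.  The orthogonality density of \cite{LNS} is
\[
\Delta^{(n)}(x;t;p,q)=\prod_{1\le i\ne j\le n}
\frac{\Gamma_{p,q}(tx_i/x_j)}{\Gamma_{p,q}(x_i/x_j)}
\prod_{1\le i\le n}\frac{dx_i}{2\pi\sqrt{-1}x_i}.
\]
Integrals are over the unit torus, and are taken term by term in $p^{1/2}$.
We write $X$ and $Y$ for the products of all the $x_i$ and all the $y_j$.

\begin{thm}\label{thm:van}
Let $t=q^k$ with $k>0$ irrational.  Each of the following integrals vanishes
unless $\lambda_i=-\lambda_{N+1-i}$ for all $i$.  In the second $N$ is
arbitrary, and in the others $N=2n$.
\begin{gather}
\int\bP_\lambda(\dots,t^{\pm1/2}x_i,\dots)\,\Delta^{(n)}(x;t^2;p,q),
\label{eq:v1}\\
\int\bP_\lambda(x)\,\Delta^{(N)}(x;t;p,q^2),\label{eq:v2}\\
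\int\bP_\lambda(x,y)\,\Delta^{(n)}(x;t;p,q)\,\Delta^{(n)}(y;t;p,q),
\label{eq:v3}\\
\begin{split}
\int\bP_\lambda(x,y)\,\theta_p(p^{1/2}X/Y)
&\prod_{1\le i,j\le n}
\frac{\Gamma_{p,q^2}(t(x_i/y_j)^{\pm1})}{\Gamma_{p,q^2}(q(x_i/y_j)^{\pm1})}\\
&\times\Delta^{(n)}(x;qt;p,q^2)\,\Delta^{(n)}(y;qt;p,q^2).
\end{split}\label{eq:v4}
\end{gather}
\end{thm}

\begin{proof}
We use adjointness of difference operators, in the manner of
\cite{littlewood}.  Let $a(z)=\theta_p(tz)/\theta_p(z)$ and
\[
D^\pm=\sum_i\prod_{j\ne i}a\bigl((x_i/x_j)^{\pm1}\bigr)T_{q,x_i}^{\pm1},
\]
where here the signs are chosen together.  Both operators have $\bP_\lambda$
as an eigenfunction.  At $p=0$ the eigenvalues are
$\sum_it^{N-i}q^{\lambda_i}$ and $\sum_it^{N-i}q^{-\lambda_{N+1-i}}$.  Unless
$\lambda$ is self-dual, these differ for all but finitely many $t$.  By
continuity in $t$, it therefore suffices to show that each of the four
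functionals $I$ satisfies $I(D^+f)=I(D^-f)$ for symmetric Laurent polynomials
$f$.

Let $w(z)=\Gamma_{p,q}(tz^{\pm1})/\Gamma_{p,q}(z^{\pm1})$.  The basic fact is
that
\begin{equation}\label{eq:adj}
a(z)w(z)=\frac{\Gamma_{p,q}(qtz,t/z)}{\Gamma_{p,q}(qz,1/z)}
\end{equation}
is invariant under $z\mapsto1/qz$, and has coefficients holomorphic on
$1\le|z|\le1/q$.

In \eqref{eq:v1}, only the terms of $D^+$ that shift some $t^{1/2}x_i$
survive, and the coefficient is
$a(t)\prod_{j\ne i}\theta_p(t^2x_i/x_j)/\theta_p(x_i/x_j)$.  Likewise, only
the terms of $D^-$ that shift some $t^{-1/2}x_i$ survive.  By \eqref{eq:adj}
with $t^2$ for $t$, the substitution $x_i\mapsto x_i/q$ takes the first kind
of term to the second.  In \eqref{eq:v2}, we use \eqref{eq:adj} with $q^2$
for $q$.  The substitution $x_i\mapsto x_i/q^2$ then takes the $i$th term of
$I(D^+f)$ to the $i$th term of $I(D^-f)$.

In \eqref{eq:v3}, we may integrate over $|x_i|=q^{-2}$, $|y_j|=1$.  In each
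term we can then undo the shift of $f$ by a change of variable, and restore
the contour without crossing a pole.  By \eqref{eq:adj}, the terms of $D^+$
shifting $x_i$ and of $D^-$ shifting $y_i$ become the original integrand
times
\[
\prod_{j\ne i}a(x_j/x_i)\prod_ja(x_i/qy_j)\qquad\text{and}\qquad
\prod_{j\ne i}a(y_i/y_j)\prod_ja(x_j/qy_i).
\]
These have the same sum over $i$, because the residues of the elliptic
differential $\prod_ja(x_j/u)a(u/qy_j)\,du/u$ sum to zero.  The remaining
terms match in the same way, with $x$ and $y$ exchanged.

The functional \eqref{eq:v4} is invariant under inversion of all the
variables, which exchanges $D^+$ and $D^-$.  We must therefore show that
$f\mapsto I(D^+f)$ is also invariant.  The weights attached to two variables
in the same block and in different blocks are
\[
w_0(z)=\frac{\Gamma_{p,q^2}(qtz^{\pm1})}{\Gamma_{p,q^2}(z^{\pm1})},\qquad
w_1(z)=\frac{\Gamma_{p,q^2}(tz^{\pm1})}{\Gamma_{p,q^2}(qz^{\pm1})}.
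\]
They satisfy $w_0w_1=w$ and
\[
(aw_0)(z/q)=\theta_p(tz/q,t/z)\,w_1(z),\qquad
(aw_1)(z/q)=\frac{w_0(z)}{\theta_p(z/q,1/z)}.
\]
Thus undoing a shift moves a variable to the other block.  Start with the
$|x_i|$ slightly larger than $|y_j|=1$.  In the terms that shift an $x_i$,
no pole is crossed.  After symmetrizing, their sum is $n/(n+1)$ times an
integral with blocks of sizes $n-1$ and $n+1$.  Its integrand is the product
of $f$, the weights $w_0$ and $w_1$, and $\sum_jG_j$, where
\[
G_j=\theta_p(p^{1/2}y_j^2X/qY)\,
\frac{\prod_i\theta_p(ty_j/qx_i,tx_i/y_j)}
{\prod_{i\ne j}\theta_p(y_j/qy_i,y_i/y_j)}
\]
and $X$, $Y$ now refer to the new blocks.  The differential
\[
\theta_p(p^{1/2}u^2X/qY)\,
\frac{\prod_{1\le i\le n-1}\theta_p(tu/qx_i,tx_i/u)}
{\prod_{1\le i\le n+1}\theta_p(u/qy_i,y_i/u)}\,\frac{du}u
\]
is invariant under $u\mapsto pu$.  Up to a common factor, its residue at
$u=y_j$ is $G_j$, and its residue at $u=qy_j$ is minus the image of $G_j$
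under inversion.  So $\sum_jG_j$ is invariant.

The terms that shift a $y_j$ give the same integral, together with residues
from the poles at $y_j=x_i$.  These residues sum to a constant multiple of
the integral of
\[
f(v,qv,x,y)\prod_{1\le i\le n-1}(aw)(v/x_i)\,(aw)(v/y_i)\,\frac{dv}v
\]
against the density \eqref{eq:v4} with $n-1$ for $n$.  By \eqref{eq:adj},
inversion followed by $v\mapsto qv$ leaves this integral unchanged.
\end{proof}

\begin{rem}
At $p=0$ the extra theta function in \eqref{eq:v4} becomes $1$, and we
recover the trigonometric integrals of \cite[\S4]{vanish}; in particular
\eqref{eq:v1} becomes \eqref{eq:RV}.  As $t\to1$, the latter tends to the
constant term of the monomial symmetric function $m_\lambda(x,x)$, which is
positive for self-dual $\lambda$.  For generic parameters, \eqref{eq:v1} is
thus nonzero precisely at those $\lambda\in\Z^{2n}$ which come from weights
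of $B_n$ as in Theorem~\ref{thm:fold}.
\end{rem}

\begin{rem}
At $p=0$, the integral \eqref{eq:v3} has a version with blocks of sizes
$m\le n$, in which $\lambda$ must in addition have at most $m$ positive
parts.  For $m\ne n$, the differential used above is multiplied by $t^{m-n}$
under $u\mapsto pu$, and the proof fails.  So, in general, does the
statement.  For $m=0$ and $n\ge2$, orthogonality would force $\bP_0$ to be
constant, which it is not \cite[\S2.2]{LNS}.
\end{rem}

\end{document}
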